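\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\te}{\tilde e}
\newcommand{\tD}{\widetilde\Delta}

\begin{document}

\title[The cocycle of the double Yangian]
{An elementary proof of the cocycle identity
for the double Yangian $DY(\SL_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Enriquez and Felder on the
Hopf algebra cocycle which relates Drinfeld's coproduct of $DY(\SL_2)$ to
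the Yangian coproduct. We write this cocycle as an ordered product of
exponentials and treat one factor at a time, by means of an identity
between $2\times2$ matrices.
\end{abstract}

\maketitle

\subsection*{Introduction}

Our aim is to derive the main theorem of Enriquez and Felder \cite{EF}
directly from the defining relations of the centrally extended double
Yangian $DY(\SL_2)$. The canonical element $F$ of the pairing between the
two nilpotent current subalgebras splits as $F_2F_1$, according to the sign
of the modes. The theorem says that $F_1$ is a cocycle for Drinfeld's
coproduct $\Delta$. A companion result says that $F_1$ conjugates $\Delta$
to the Yangian coproduct. We prove both, for arbitrary central charge.

In \cite{EF}, the cocycle identity for $F_1$ is deduced from the one for
$F$, which is taken from \cite{ER}, using a Poincar\'e--Birkhoff--Witt
decomposition and the pentagon identity. The Yangian coproduct is then
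recognized through the universal $R$-matrix. This was recast in
\cite{DKhP,EKhP} as a theory of quantum doubles. The cocycle computation in
\cite[Thm.~1]{EKhP} is short, but to apply it one must know that the
algebra is a double, and that its halves are products of coideal subalgebras
in perfect duality. Gautam, Toledano Laredo and Wendlandt \cite{GTW}
construct the analogous twist for the Yangian as the unique triangular
solution of an intertwining equation. They obtain the cocycle identity on
finite-dimensional modules, without central charge.

The proof given here is specific to $\SL_2$ and needs none of these tools.
We have $F_1=Y_{-1}Y_{-2}\cdots$, with $Y_n=\exp(\hbar e_n\otimes f_{-n-1})$
(section \ref{s:product}); the pairing plays no role after this formula.
Suppose for a moment that the central charge is zero, and let $\Delta_n$ be
the conjugate of $\Delta$ by $Y_{n-1}Y_{n-2}\cdots$. We show that $e_n$ and
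$f_{-n}$ are primitive for $\Delta_n$. Thus \emph{the first leg of $\log Y_n$
is primitive before conjugation by $Y_n$, and the second leg is primitive
after it}. It follows that
\[
Y_n^{(12)}(\Delta_n\otimes1)(Y_n)=Y_n^{(12)}Y_n^{(13)}Y_n^{(23)}
=(1\otimes\Delta_{n+1})(Y_n)\,Y_n^{(23)}
=Y_n^{(23)}(1\otimes\Delta_n)(Y_n).
\]
So $F_1$ is a composition of cocycles (section \ref{s:cocycle}).
Primitivity is obtained by moving one exponential through a product of two
$L$-operators (section \ref{s:L}), and the same computation gives the
Yangian coproduct (section \ref{s:Yg}). The central charge only requires a
shift of variables (section \ref{s:shift}).

Several ingredients are known. The product formula is due to Khoroshkin and
Tolstoy \cite{KhT2} (see also \cite{Kh}); we include a proof. Twisting by
partial products of an $R$-matrix, with Drinfeld's coproduct as a limit, is
also their idea, in the quantum affine case \cite{KhT1}; see \cite{N} for
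such families of coproducts on general quantum loop algebras. The passage
from $L$-operators to currents by Gauss decomposition comes from \cite{DF},
and Lemma \ref{exchange} resembles the gauge transformations of Lax matrices
used in the theory of B\"acklund transformations \cite{Sk}. What we add is
this lemma, and the deduction of both results from it.

\section{The algebra $DY(\SL_2)$ and its two coproducts}

The algebra $A=DY(\SL_2)$ is generated over $\CC[[\hbar]]$ by $e_n,f_n,h_n$
($n\in\ZZ$), $D$ and a central element $K$. Put $c=\hbar K$. For $x=e,f,h$,
split $x(z)=\sum_n x_nz^{-n-1}$ as $x^{\ge0}(z)+x^{<0}(z)$ according to the
sign of $n$. Put
\[
k^+(z)=\exp(\hbar h^{\ge0}(z)),\quad k^-(z)=\exp(-\hbar h^{<0}(z)),\quad
\psi^\pm(z)=k^\pm(z)k^\pm(z-\hbar),
\]
$\delta(z,w)=\sum_n z^nw^{-n-1}$ and $g(z)=(z+\hbar)/(z-\hbar)$. The
relations are
\begin{gather}
k^+(z)e(w)k^+(z)^{-1}=\big(1+\tfrac{\hbar}{z-w}\big)e(w),\quad
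k^-(z)e(w)k^-(z)^{-1}=\big(1+\tfrac{\hbar}{z-w-c}\big)e(w),\label{ke}\\
k^\pm(z)^{-1}f(w)k^\pm(z)=\big(1+\tfrac{\hbar}{z-w}\big)f(w),\label{kf}\\
\begin{aligned}
(z-w-\hbar)e(z)e(w)&=(z-w+\hbar)e(w)e(z),\\
(z-w+\hbar)f(z)f(w)&=(z-w-\hbar)f(w)f(z),
\end{aligned}\label{ee}\\
[e(z),f(w)]=\hbar^{-1}\big(\delta(z,w)\psi^+(w)-\delta(z,w-c)\psi^-(w)\big),
\label{ef}\\
[k^\pm(z),k^\pm(w)]=0,\quad
g(z-w)\psi^+(z)\psi^-(w)=g(z-w+c)\psi^-(w)\psi^+(z),\label{kk}
\end{gather}
and $[D,x(z)]=dx(z)/dz$. Fractions are expanded in powers of $\hbar$, and
then in powers of $z$ in the relations for $k^-(z)$, and of $z^{-1}$ in the
others.

In modes, \eqref{ee} reads
$[e_{i+1},e_j]-[e_i,e_{j+1}]=\hbar(e_ie_j+e_je_i)$, and likewise for $f$
with $-\hbar$. Summing over $n\le i<m$ with $i+j=m+n-1$ gives, for $m>n$,
\begin{equation}\label{modes}
[e_m,e_n]=\hbar\sum_{n\le i<m}e_ie_{m+n-1-i},\qquad
[f_m,f_n]=-\hbar\sum_{n\le i<m}f_if_{m+n-1-i}.
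\end{equation}

Infinite sums are understood as follows. Call an $A$-module \emph{smooth} if
it is killed by a power of $\hbar$, and each of its vectors is killed by
$e_n,f_n,h_n$ for $n\ll0$. We complete $A^{\otimes r}$ for pointwise
convergence on tensor products of $r$ smooth modules: $y_n\to y$ means that
each vector $v$ satisfies $y_nv=yv$ eventually. (This covers every algebra
topology defined by left ideals in which $\hbar^N$ and the $x_{-N}$ tend to
$0$, since the quotients by open left ideals are smooth.) Limits commute with
products. Limits of series in $z$ are taken coefficientwise; this notion is
unaffected by shifts of $z$ by central multiples of $\hbar$.

Put $c_1=c\otimes1$, $c_2=1\otimes c$. Drinfeld's coproduct is the algebra
morphism $\Delta$ for which $K$ and $D$ are primitive and
\begin{equation}\label{Delta}
\begin{aligned}
\Delta k^+(z)&=k^+(z)\otimes k^+(z),&
\Delta e(z)&=e(z)\otimes\psi^+(z)+1\otimes e(z),\\
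\Delta k^-(z)&=k^-(z)\otimes k^-(z-c_1),&
\Delta f(z)&=f(z)\otimes1+\psi^-(z)\otimes f(z-c_1).
\end{aligned}
\end{equation}
If $v$ is a vector of a smooth module, then $k^-(z)v$ is a polynomial, and
$e(z)v$, $f(z)v$ are Laurent series in $z^{-1}$. Hence $\Delta$ makes the
tensor product of two smooth modules a smooth module.

Let $E_{ij}$ be the $2\times2$ matrix units, $U(x)=1+xE_{12}$,
$V(x)=1+xE_{21}$, and $H^\pm=\diag(k^\pm(z-\hbar),k^\pm(z)^{-1})$. Put
\[
L^+(z)=U(\hbar f^{\ge0}(z))H^+V(\hbar e^{\ge0}(z)),\quad
L^-(z)=U(-\hbar f^{<0}(z))H^-V(-\hbar e^{<0}(z-c)).
\]
The Yangian coproduct $\Delta_{Yg}$ \cite{Kh,EF} is defined by the conditions
that $K$ and $D$ are primitive and
\begin{equation}\label{Yg}
\Delta_{Yg}L^+_{ij}(z)=\sum_l L^+_{il}(z)\otimes L^+_{lj}(z),\quad
\Delta_{Yg}L^-_{ij}(z)=\sum_l L^-_{il}(z)\otimes L^-_{lj}(z-c_1).
\end{equation}

\begin{remark}
Our $\psi^+,L^+$ are the $K^+,L^{\ge0}$ of \cite{EF}, and our
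$k^-,\psi^-,L^-$ are the inverses of their $k^-,K^-,L^{<0}$. The $h_n$ differ
by an invertible linear change. We have corrected misprints involving $K$ in
the second relations of \eqref{ke} and \eqref{kk}, and the sign of the shift
in \eqref{Delta}. The forms above are those compatible with \eqref{ef}.
\end{remark}

\section{The factors of $F$}

\subsection{The product formula}\label{s:product}

Let $N_+$ and $N_-$ be the subalgebras generated by the $e_n$ and by the
$f_n$, and let $N_\pm^{\ge0}$, $N_\pm^{<0}$ be generated by the modes with
$n\ge0$, resp.\ $n<0$. The Hopf pairing of \cite[\S2.2]{EF} respects weights
and obeys the rules
\[
\langle x,yy'\rangle=\langle\Delta x,y\otimes y'\rangle,\qquad
\langle te_m,f_n\rangle=\varepsilon(t)\,\hbar^{-1}\delta_{m+n+1,0},
\]
where $t$ is a polynomial in the $h_i$, $i\ge0$, and $\varepsilon$ is the
counit. Let $F$ be the canonical element of its restriction to
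$N_+\times N_-$, so that pairing the second leg of $F$ with $x\in N_+$ returns
$x$. The element studied in \cite{EF} is $F_1=(\Pi\otimes1)(F)$, where
$\Pi(xx')=\varepsilon(x)x'$ for $x\in N_+^{\ge0}$, $x'\in N_+^{<0}$.

\begin{prop}[see \cite{KhT2}]\label{product}
Let $Y_n=\exp(\hbar e_n\otimes f_{-n-1})$. Then $F_1=Y_{-1}Y_{-2}\cdots$, and
$F=F_2F_1$ with $F_2=\cdots Y_1Y_0$.
\end{prop}

\begin{proof}
For $\mathbf m=(m_1\ge\dots\ge m_r)$, put
$e_{\mathbf m}=e_{m_1}\cdots e_{m_r}$ and
$f^{\mathbf m}=f_{-m_1-1}\cdots f_{-m_r-1}$. By \eqref{modes}, these monomials
span $N_+$ and $N_-$ $\hbar$-adically. Apply the iterated coproduct to
$e(z_1)\cdots e(z_r)$, and move each $\psi^+$ to the left, using
$e(w)\psi^+(z)=g(z-w)^{-1}\psi^+(z)e(w)$. This gives
\begin{equation}\label{pair}
\hbar^r\langle e_{\mathbf m},f^{\mathbf n}\rangle
=\sum_{\sigma\in S_r}\CT\Big(\prod_i z_i^{m_i-n_{\sigma(i)}}
\prod_{i<j,\ \sigma(i)>\sigma(j)}g(z_j-z_i)^{-1}\Big),
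\end{equation}
where $\CT$ is the constant term and $g(z_j-z_i)^{-1}$ is expanded in
$z_j^{-1}$.

Suppose that a monomial $\prod z_i^{\gamma_i}$ of the last product
contributes. Then $\gamma_i=n_{\sigma(i)}-m_i$, so $\gamma_i\le\gamma_j$ for
every inversion $i<j$ of $\sigma$. A negative power of $z_j$ can only come
from an inversion $i<j$, and then $\gamma_i$ is negative too. So there is no
least $j$ with $\gamma_j<0$, that is, all $\gamma_j$ are $\ge0$. But the last
product is $1$ plus terms of negative total degree, so only $1$ contributes.

Hence \eqref{pair} equals $d_{\mathbf m}\delta_{\mathbf m,\mathbf n}$, where
$d_{\mathbf m}$ is the product of the factorials of the multiplicities in
$\mathbf m$. Therefore
$F=\sum\hbar^rd_{\mathbf m}^{-1}e_{\mathbf m}\otimes f^{\mathbf m}
=\cdots Y_1Y_0Y_{-1}\cdots$, and $\Pi\otimes1$ keeps the terms with all
$m_i<0$. Both $F_1$ and $F_2$ converge, because only finitely many monomials
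of a given length in negative modes act nontrivially on a given vector of a
smooth module.
\end{proof}

\begin{remark}
In \cite{EF}, $F$ is also written $\exp(\hbar\sum_ne_n\otimes f_{-n-1})$. The
summands do not commute, and this exponential has to be read as the ordered
one for $F$ to be the canonical element, as \cite[Lemma 2.2]{EF} requires.
Indeed, \eqref{pair} holds for unordered indices as well. It shows that the
unordered exponential, paired with $e_0^2$, returns
$e_0^2-\hbar\sum_{j\ge0}e_{-j-1}e_j$ modulo $\hbar^2$. See \cite{DKh} for the
corresponding point in the trigonometric case.
\end{remark}

\subsection{A shift by the central charge}\label{s:shift}

\begin{lemma}\label{D}
$F_1$ commutes with $D\otimes1+1\otimes D$.
\end{lemma}

\begin{proof}
Let $\partial=\ad(D\otimes1+1\otimes D)$, $y_n=\hbar e_n\otimes f_{-n-1}$ and
$u_n=\hbar e_{n-1}\otimes f_{-n-1}$. Then $\partial y_n=(n+1)u_{n+1}-nu_n$. By
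\eqref{modes}, $[y_n,u_{n+1}]=-\hbar u_{n+1}^2$ and $[y_n,u_n]=\hbar u_n^2$, so
\[
e^{ty_n}u_{n+1}e^{-ty_n}=\frac{u_{n+1}}{1+t\hbar u_{n+1}},\qquad
e^{-ty_n}u_ne^{ty_n}=\frac{u_n}{1+t\hbar u_n}.
\]
Put $\ell_n=n\int_0^1u_n(1+t\hbar u_n)^{-1}dt$. The formula
$\partial e^y=\int_0^1e^{ty}(\partial y)e^{(1-t)y}dt$ gives
$\partial Y_n=\ell_{n+1}Y_n-Y_n\ell_n$. As $\ell_0=0$, we get
$\partial(Y_{-1}\cdots Y_n)=-Y_{-1}\cdots Y_n\ell_n$, which tends to $0$ as
$n\to-\infty$.
\end{proof}

Let $\Gamma=\exp(c\otimes D)$ and $\tD=\Ad(\Gamma)\circ\Delta$. Conjugation by
$\Gamma$ replaces $z$ by $z+c_1$ in the second tensor factor. Put
\[
\te(z)=\sum_n\te_nz^{-n-1}=e(z-c),\quad
X_n=\exp(\hbar\te_n\otimes f_{-n-1}),\quad J_n=X_{n-1}X_{n-2}\cdots.
\]
Then $J_{n+1}=X_nJ_n$, and $J_n^{\pm1}\to1$ as $n\to-\infty$.

\begin{lemma}\label{gauge}
We have $J_0=\Gamma F_1\Gamma^{-1}$. The cocycle equation for $F_1$ and
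$\Delta$ is equivalent to the one for $J_0$ and $\tD$.
\end{lemma}

\begin{proof}
By Lemma \ref{D}, $\Ad(\Gamma)F_1=\Ad(e^{-cD}\otimes1)F_1=J_0$. Next,
$(\Delta\otimes1)(\Gamma)$ commutes with $F_1^{(12)}$ because $c$ is central,
and $(1\otimes\Delta)(\Gamma)$ commutes with $F_1^{(23)}$ by Lemma \ref{D}. So
conjugation by
$\Gamma^{(12)}(\Delta\otimes1)(\Gamma)=\Gamma^{(23)}(1\otimes\Delta)(\Gamma)$
carries the first equation to the second.
\end{proof}

From now on we omit the sign $\pm$ in formulas valid for both signs. Put
$z'=z+c$ for the sign $+$, and $z'=z$ for the sign $-$. The $\te_n$ satisfy
\eqref{modes}, and
\begin{gather}
k(z)\te(w)k(z)^{-1}=\big(1+\tfrac{\hbar}{z'-w}\big)\te(w),\label{kte}\\
\hbar[\te(z),f(w)]=\delta(z,w+c)\psi^+(w)-\delta(z,w)\psi^-(w).\label{tef}
\end{gather}
In $A\otimes A$, let $(z_0,z_1,z_2)$ be $(z,z+c_1,z+c_1+c_2)$ for the sign
$+$, and $(z,z,z)$ for the sign $-$. For a series $y(z)$, put
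$y^{(1)}=y(z_0)\otimes1$ and $y^{(2)}=1\otimes y(z_1)$. Thus the pair $(z,z')$
becomes $(z_{i-1},z_i)$ in the $i$th factor. Formulas \eqref{Delta} become
$\tD H=H^{(1)}H^{(2)}$ and
\begin{equation}\label{tDelta}
\tD e(z)=e^{(2)}+\psi^{(2)}e^{(1)}\quad(\text{sign }+),\qquad
\tD f(z)=f^{(1)}+\psi^{(1)}f^{(2)}\quad(\text{sign }-).
\end{equation}

\section{Truncated $L$-operators}\label{s:L}

We now cut the currents at an arbitrary mode. For $n\in\ZZ$, put
\begin{align*}
p_n^+&=\hbar\sum_{m\ge n}\te_m(z+c)^{-m-1},&
q_n^+&=\hbar\sum_{m\ge -n}f_mz^{-m-1},\\
p_n^-&=-\hbar\sum_{m<n}\te_mz^{-m-1},&
q_n^-&=-\hbar\sum_{m<-n}f_mz^{-m-1},
\end{align*}
and $L_n=U(q_n)HV(p_n)$. These are Laurent series in $z^{\mp1}$, and
$L_0^\pm=L^\pm$. For both signs,
\begin{equation}\label{step}
p_{n+1}=p_n-\hbar\te_nz'^{-n-1},\qquad q_{n+1}=q_n+\hbar f_{-n-1}z^n .
\end{equation}

\subsection{The exchange relation}

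For $n=0$, the first lemma is the usual $\SL_2$-invariance of the
$L$-operators.

\begin{lemma}\label{cov}
We have
\[
[\te_n,L_n]=z'^nL_nE_{12}-z^nE_{12}L_n,\qquad
[f_{-n},L_n]=z'^{-n}L_nE_{21}-z^{-n}E_{21}L_n.
\]
\end{lemma}

\begin{proof}
Write $p=p_n$, $q=q_n$. Then
\begin{align*}
[\te_n,p]&=-z'^np^2,&[\te_n,H]&=z'^nH\diag(-p,p),&
[\te_n,q]&=z'^n\psi-z^n,\\
[f_{-n},q]&=z^{-n}q^2,&[f_{-n},H]&=z^{-n}\diag(q,-q)H,&
[f_{-n},p]&=z'^{-n}-z^{-n}\psi .
\end{align*}
The first column is the generating series of \eqref{modes}. The second is a
restatement of
\begin{align*}
k(z)\te_nk(z)^{-1}&=\te_n+z'^np,&
k(z-\hbar)^{-1}\te_nk(z-\hbar)&=\te_n-z'^np,\\
k(z)^{-1}f_{-n}k(z)&=f_{-n}+z^{-n}q,&
k(z-\hbar)f_{-n}k(z-\hbar)^{-1}&=f_{-n}-z^{-n}q.
\end{align*}
These are modes of \eqref{kte} and \eqref{kf}; on the right we have used
$(1+\frac{\hbar}{x-\hbar})^{-1}=1-\frac{\hbar}{x}$. For the third column,
\eqref{tef} gives
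\begin{align*}
\hbar[\te_n,f(z)]&=\big((z+c)^n\psi^+(z)-z^n\big)-\big(z^n\psi^-(z)-z^n\big),\\
\hbar[\te(z),f_{-n}]&=\big((z-c)^{-n}\psi^+(z-c)-z^{-n}\big)
-\big(z^{-n}\psi^-(z)-z^{-n}\big).
\end{align*}
The brackets separate the powers of $z$ below $z^n$ (resp.\ $z^{-n}$) from the
others, which is the cut defining $q^\pm$ (resp.\ $p^\pm$).

Put $U=U(q)$, $V=V(p)$. We have $\psi E_{12}H=HE_{12}$ and
$HE_{21}\psi=E_{21}H$, so the Leibniz rule gives
\begin{align*}
U^{-1}[\te_n,L_n]V^{-1}
&=z'^nH\big(E_{12}+\diag(-p,p)-p^2E_{21}\big)-z^nE_{12}H,\\
U^{-1}[f_{-n},L_n]V^{-1}
&=z'^{-n}HE_{21}-z^{-n}\big(E_{21}+\diag(-q,q)-q^2E_{12}\big)H.
\end{align*}
The two brackets are $VE_{12}V^{-1}$ and $U^{-1}E_{21}U$, and the lemma follows.
\end{proof}

\begin{lemma}\label{exchange}
Let $T_n=L_n^{(1)}L_n^{(2)}$, $a=\hbar\te_n$ and $b=\hbar f_{-n-1}$. Then
\[
X_n\,T_n\,V\big(-z_2^{-n-1}(a^{(1)}+a^{(2)})\big)
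=U\big(-z_0^n(b^{(1)}+b^{(2)})\big)\,T_{n+1}\,X_n.
\]
\end{lemma}

\begin{proof}
Abbreviate $U_i^j=U(z_i^nb^{(j)})$ and $V_i^j=V(-z_i^{-n-1}a^{(j)})$. By
\eqref{step}, $L_{n+1}^{(j)}=U_{j-1}^jL_n^{(j)}V_j^j$. The element $X_n$
commutes with $U_i^2$ and $V_i^1$. Exponentiating Lemma \ref{cov} gives
\[
U_0^2\,X_nL_n^{(1)}=L_n^{(1)}X_n\,U_1^2,\qquad
X_nL_{n+1}^{(2)}\,V_2^1=V_1^1\,L_{n+1}^{(2)}X_n .
\]
Therefore
\[
U_0^1U_0^2\,X_nL_n^{(1)}L_n^{(2)}\,V_2^2V_2^1
=U_0^1L_n^{(1)}X_nL_{n+1}^{(2)}V_2^1
=L_{n+1}^{(1)}L_{n+1}^{(2)}X_n.\qedhere
\]
\end{proof}

\subsection{The intermediate coproducts}

Put $\Delta_n=\Ad(J_n)\circ\tD$.

\begin{prop}\label{main}
For all $n\in\ZZ$, the elements $\hbar\te_n$ and $\hbar f_{-n}$ are primitive
for $\Delta_n$, and $\Delta_n(L_n)=L_n^{(1)}L_n^{(2)}$.
\end{prop}

\begin{proof}
If $p$ and $q$ commute and $s=1+pq$, then
$V(p)U(q)=U(q/s)\diag(s^{-1},s)V(p/s)$. So $T_n$ has the Gauss decomposition
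$U(Q_n)G_nV(P_n)$, where $s_n=1+p_n^{(1)}q_n^{(2)}$ and
\begin{gather*}
G_n=H^{(1)}\diag(s_n^{-1},s_n)H^{(2)},\\
P_n=p_n^{(2)}+k(z)^{(2)}s_n^{-1}k(z-\hbar)^{(2)}p_n^{(1)},\qquad
Q_n=q_n^{(1)}+k(z-\hbar)^{(1)}s_n^{-1}k(z)^{(1)}q_n^{(2)}.
\end{gather*}
(For $n=0$ these are Molev's formulas, see \cite{Kh}.) Since $s_n^\pm$ is a
power series in $z^{\mp1}$, the powers of $z$ in $P_n$ and $Q_n$ lie in the
same ranges as those in $p_n$ and $q_n$.

We claim that, as $n\to-\infty$,
\begin{equation}\label{limits}
G_n\to\tD H,\quad P_n^+\to\hbar\tD e(z),\quad Q_n^-\to-\hbar\tD f(z),\quad
P_n^-\to0,\quad Q_n^+\to0.
\end{equation}
The last two limits follow from the ranges of the powers of $z$. The
coefficient of $z_1^{-r-2}$ in $s_n^+-1$ is
$\hbar^2\sum_{i=n}^{n+r}\te_i\otimes f_{r-i}$, and $s_n^--1$ only involves
terms $\te_i\otimes f_j$ with $i<n$. So $s_n\to1$, which gives the first limit.
For the other two, apply the series to a vector $v\otimes v'$. For $n\ll0$,
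$p_n^+v$ is the fixed Laurent series $\hbar e(z)v$. The factor in front of it
in $P_n^+$ is a power series in $z^{-1}$ tending to $\psi^{(2)}$. For $n\ll0$,
$p_n^-$ kills the polynomial $k^-(z)v$, so that $s_n^{-1}$ may be deleted from
$Q_n^-$. In both cases \eqref{tDelta} gives the claim.

Write $\widehat G_n,\widehat P_n,\widehat Q_n,\alpha_n,\beta_n$ for the images
under $\Ad(J_n^{-1})$ of
\[
G_n,\quad P_n,\quad Q_n,\quad\hbar(\te_n\otimes1+1\otimes\te_n),\quad
\hbar(f_{-n}\otimes1+1\otimes f_{-n}).
\]
Since $J_n^{\pm1}\to1$, the first three also have the limits \eqref{limits}.
By uniqueness of the Gauss decomposition, Lemma \ref{exchange} says that
\begin{equation}\label{rec}
\widehat G_{n+1}=\widehat G_n,\qquad
\widehat P_{n+1}=\widehat P_n-\alpha_nz_2^{-n-1},\qquad
\widehat Q_{n+1}=\widehat Q_n+\beta_{n+1}z^n.
\end{equation}
Sum these relations from $-\infty$. As $e(z)=\te(z+c)$, we find
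\[
\widehat P_n^+=\sum_{m\in\ZZ}\tD(\hbar\te_m)z_2^{-m-1}
-\sum_{m<n}\alpha_mz_2^{-m-1},\quad
\widehat Q_n^-=\sum_{m\le n}\beta_mz^{m-1}
-\sum_{m\in\ZZ}\tD(\hbar f_{-m})z^{m-1}.
\]
But $\widehat P_n^+$ contains no $z_2^{-m-1}$ with $m<n$, and $\widehat Q_n^-$
contains no $z^{m-1}$ with $m\le n$. Since $n$ is arbitrary,
$\alpha_m=\tD(\hbar\te_m)$ and $\beta_m=\tD(\hbar f_{-m})$ for all $m$. This is
the first statement.

By \eqref{step}, the triple $(\tD H,\tD p_n,\tD q_n)$ now satisfies
\eqref{rec} too, and it has the limits \eqref{limits}. So it equals
$(\widehat G_n,\widehat P_n,\widehat Q_n)$, which is the second statement.
\end{proof}

\section{The cocycle identity}\label{s:cocycle}

\begin{thm}[{\cite[Thm.~3.1]{EF}}]
We have
\[
(F_1\otimes1)(\Delta\otimes1)(F_1)=(1\otimes F_1)(1\otimes\Delta)(F_1).
\]
\end{thm}

\begin{proof}
Put $\Lambda_n=J_n^{(12)}(\tD\otimes1)(J_n)$ and
$\Lambda'_n=J_n^{(23)}(1\otimes\tD)(J_n)$. By Prop.~\ref{main}, $\hbar\te_n$ is
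primitive for $\Delta_n$ and $\hbar f_{-n-1}$ is primitive for $\Delta_{n+1}$.
Since $J_{n+1}=X_nJ_n$, we get
\begin{align*}
\Lambda_{n+1}&=X_n^{(12)}\,(\Delta_n\otimes1)(X_n)\,\Lambda_n
=X_n^{(12)}X_n^{(13)}X_n^{(23)}\Lambda_n,\\
\Lambda'_{n+1}&=(1\otimes\Delta_{n+1})(X_n)\,X_n^{(23)}\,\Lambda'_n
=X_n^{(12)}X_n^{(13)}X_n^{(23)}\Lambda'_n.
\end{align*}
So $\Lambda_n^{-1}\Lambda'_n$ does not depend on $n$. Tensor products of smooth
modules are smooth, so $\Lambda_n$ and $\Lambda'_n$ fix any given vector for
$n\ll0$. Hence $\Lambda_n=\Lambda'_n$ for all $n$. Take $n=0$ and apply Lemma
\ref{gauge}.
\end{proof}

\section{Conjugation to the Yangian coproduct}\label{s:Yg}

\begin{prop}[{\cite[Prop.~5.1]{EF}}]
We have $\Ad(F_1)\circ\Delta=\Delta_{Yg}$.
\end{prop}

\begin{proof}
By Lemma \ref{gauge}, $\Ad(F_1)\circ\Delta=\Ad(\Gamma^{-1})\circ\Delta_0$.
Conjugation by $\Gamma^{-1}$ replaces $z$ by $z-c_1$ in the second factor, so
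it turns the formula $\Delta_0(L_0)=L_0^{(1)}L_0^{(2)}$ of Prop.~\ref{main}
into \eqref{Yg}. Finally, $K$ stays primitive because it is central, and $D$
does by Lemma \ref{D}.
\end{proof}

\frenchspacing
\end{document}
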